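# Mixing of Stop Containing Hadrons at Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the mass splitting of the two neutral mesoninos formed by a long-lived top squark. In the heavy stop limit it depends on exactly two hadronic constants, and both are matrix elements of static $B^0$–$\bar B^0$ mixing. One of them multiplies a tree-level term that is absent from earlier work. For a right-handed stop we obtain the complete ${\cal O}(\alpha_s)$ correction to gluino exchange at arbitrary stop to gluino mass ratio. The result resolves a factor of 8 disagreement in the literature and limits the conversion of antistop hadrons into sbaryons in a detector.

PACS: 12.60.Jv, 14.80.Ly, 12.39.Hg

## 1 Introduction

A top squark that lives long enough will be observed inside a hadron. Gates and Lebedev [1] argued that four such "shadrons" share the stop lifetime. Two are the sbaryons $S^\pm$, with $S^+=\tilde t\,ud$. The others are the Majorana fermions $T_{1,2}$, formed by the mixing of $T^0=\tilde t\bar u$ with its antiparticle. They also argued that in matter every shadron ends up as $S^+$. An antistop can do this only by oscillating, so the conclusion depends on the $T_2$–$T_1$ splitting $\Delta m$.

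How large is this splitting? Ref. [1] estimated the hadronic matrix element on dimensional grounds. Sarid and Thomas [2], who first discussed the oscillations, expressed it through the wave function at the origin. Berger, Csáki, Grossman and Heidenreich [3] used vacuum insertion with leading logarithms, and noted that their formula differs from that of Ref. [2] by a factor of 8. All three treat gluino exchange at tree level.

In this letter we go beyond these results in three ways. We find a second operator, which contributes at leading order when the stop couples to both chiralities of the $u$ quark. We replace the models of the matrix elements by symmetry relations to $B$ mixing. Finally, we compute the one-loop coefficients. For a single chirality, the case of Ref. [1], this gives $\Delta m$ at next-to-leading logarithmic (NLL) accuracy.

## 2 Metastable Stop and Its Couplings

As in Ref. [1], the light stop $\phi$ is right handed. Its pole mass is $m$, the gluino pole mass is $M>m$, and the other squarks are decoupled. Besides QCD, the relevant interactions are

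$$
{\cal L}=-\left[(\bar u\,\Gamma+\sqrt2\,g\,\bar t P_L)\,\lambda^aT^a\phi+{\rm h.c.}\right]-\frac{g^2}{6}(\phi^\dagger\phi)^2,\qquad \Gamma=y_RP_L+y_LP_R. \tag{1}
$$

We write the $\overline{\rm MS}$ couplings as $y_{R,L}=\sqrt2\,g\,\theta_{R,L}$, with $g$ the six-flavor strong coupling. At tree level, up to a sign convention, the small complex numbers $\theta_{R,L}$ are the $\tilde u_{R,L}$ components of the stop.

We work to second order in $\theta$ and neglect $\Lambda_{QCD}$ and $m_t$ relative to $m$ and $M-m$. Electroweak and top Yukawa corrections are not included. Throughout,

$$
\Delta=M^2-m^2,\qquad x=m^2/M^2,\qquad a=\alpha_s/4\pi .
$$

In the hadron rest frame $\phi=(e^{-imt}\chi+e^{imt}\xi^\dagger)/\sqrt{2m}$, where $\chi$ annihilates a static stop and $\xi^\dagger$ creates a static antistop. At leading power the transition $T^0\to\bar T^0$ is due to operators without derivatives, $(\bar u_iXu^c_k)\chi_i\xi^\dagger_k$, where $i,k$ are color indices.

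Rotational invariance allows $X=1,\gamma^0,\gamma_5,\gamma^0\gamma_5$. The fermions $T^0$ and $\bar T^0$ have opposite parity, and only the first two bilinears are parity odd. Therefore, to all orders in $\alpha_s$, only two operators contribute:

$$
O_S=(\bar u_iu^c_k)\,\chi_i\xi_k^\dagger,\qquad O_V=(\bar u_i\gamma^0u^c_k)\,\chi_i\xi_k^\dagger. \tag{2}
$$

Fermi statistics makes the quark pair a color sextet in $O_S$ and an antitriplet in $O_V$, so the other color contraction gives nothing new. Chiral symmetry prevents the two operators from mixing. We denote the eigenvalue of $T^a\otimes T^a$ by $t$. It is $1/3$ for $O_S$ and $-2/3$ for $O_V$.

Eliminating the gluino at tree level gives

$$
\frac1{2\Delta}(T^a\phi)_i\,\bar u_i\,\Gamma(i{\not\partial}+M)\Gamma\,u^c_k(T^a\phi)_k .
$$

The derivative equals $+m\gamma^0$ on $\chi_k$ and $-m\gamma^0$ on $\xi^\dagger_k$. Since $\Gamma({\not p}+M)\Gamma=M(y_R^2P_L+y_L^2P_R)+y_Ly_R{\not p}$, the part responsible for mixing is

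$$
{\cal L}_{\rm eff}=\frac{g^2}{6m\Delta}\left[M(\theta_R^2+\theta_L^2)\,O_S+4m\,\theta_L\theta_R\,O_V\right]. \tag{3}
$$

The second term comes from the momentum in the gluino propagator. It does not appear in Refs. [1–3], although it is suppressed only by $m/M$.

## 3 Hadronic Matrix Elements

Let us normalize states nonrelativistically and define

$$
\langle\bar T^0|O_S|T^0\rangle=\tfrac13\Phi_S,\qquad \langle\bar T^0|O_V|T^0\rangle=-\tfrac16\Phi_V. \tag{4}
$$

The splitting is $\Delta m=2|\langle\bar T^0|{\cal L}_{\rm eff}|T^0\rangle|$.

The factors in Eq. (4) are chosen so that vacuum insertion gives $\Phi_S=\Phi_V=F^2$. Here $F$ is the static decay constant, equal to $f_B\sqrt{m_B}$ at lowest order. Indeed, $\langle0|\chi_iu^c_k|T^0\rangle=\delta_{ik}\,cF\,w$, where $w=\gamma^0w$ is a unit spinor. Attaching a heavy spin and projecting on the pseudoscalar meson gives the axial current matrix element $3\sqrt2\,cF$. By definition this equals $F/\sqrt2$, so $c=1/6$. The direct and crossed insertions in Eq. (2) then give $(3\pm9)F^2/36$, as required.

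We now determine $\Phi_{S,V}$ without this approximation. Consider the $\Delta B=2$ operators

$$
Q_1=(\bar q_i\gamma^\mu P_Lb_i)(\bar q_k\gamma_\mu P_Lb_k),
$$

$$
Q_4=(\bar q_iP_Rb_i)(\bar q_kP_Lb_k),\qquad Q_5=(\bar q_iP_Rb_k)(\bar q_kP_Lb_i).
$$

In the static limit the Weyl components of the heavy field are $b_{L,R}=(\chi\pm\xi^\dagger)/\sqrt2$, where $\chi$ and $\xi^\dagger$ now carry a spin index. Let $[AB]$ denote the spin singlet contraction. The two-component Fierz identity gives, up to a phase,

$$
Q_1=2\,[q^\dagger_{Li}q^\dagger_{Lk}]\,[\chi_i\xi^\dagger_k]. \tag{5}
$$

Direct substitution gives

$$
Q_4=-\tfrac12\,q^\dagger_{Li\alpha}q^\dagger_{Rk\beta}\left(\chi_{i\alpha}\xi^\dagger_{k\beta}+\chi_{k\beta}\xi^\dagger_{i\alpha}\right).
$$

The bracket is symmetric under the joint exchange of color and spin. Subtracting $Q_5$ antisymmetrizes it in color, and hence in spin. Thus, again up to a phase,

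$$
Q_4-Q_5=\tfrac12\,(\bar q_i\gamma^0q^c_k)\,[\chi_i\xi^\dagger_k]. \tag{6}
$$

The factor $[\chi_i\xi_k^\dagger]$ turns a heavy quark into an antiquark without changing its spin. The parity-odd part of $Q_1$ is therefore $O_S$ times the unit matrix in heavy spin, and $Q_4-Q_5$ is $O_V/2$ times the same matrix.

The light degrees of freedom do not depend on the spin of a static color source. This is the superflavor symmetry of Georgi and Wise [4]. It follows that the ratio of each matrix element to its vacuum insertion value is the same for $T^0$ as for $B^0$. The vacuum insertion values of $Q_4$ and $Q_5$ are in the ratio $7:5$. In terms of the static bag parameters $\tilde B_i$, and in the isospin limit, we obtain

$$
\Phi_S=F^2\tilde B_1,\qquad \Phi_V=\tfrac12F^2\,(7\tilde B_4-5\tilde B_5). \tag{7}
$$

These relations are exact when both sides are renormalized in the same way. In particular, $\Phi_S$ is the static limit of the matrix element that governs $B$ mixing in the Standard Model.

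We can now locate the factor of 8. The decay constant in Eq. (A15) of Ref. [3] is defined with a color singlet Weyl current. By the above, the matrix element of that current is $3\cdot(F/6)/\sqrt2=F/\sqrt8$. Equation (A16) of that paper identifies it with $F$. The normalization of Ref. [2] is the correct one.

## 4 Radiative Corrections

We compute the amplitude with incoming stop momenta $p$ and $-p$, where $p^2=m^2$, and with vanishing light quark momenta. We use Feynman gauge, $d=4-2\epsilon$ and anticommuting $\gamma_5$. As usual in heavy quark matching [5], all loops of the static theory are then scaleless. The renormalized amplitude, with infrared poles subtracted, is the required coefficient. There is only one open fermion line and one momentum, so no evanescent operators occur. All corrections below are relative to the tree amplitude and in units of $a$.

Define

$$
D_0=k^2,\quad D_1=k^2+2pk,\quad D_2=D_1-\Delta,\quad W=(2p+k)^2,\quad n=pk/m^2,
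$$

$$
L=\ln\frac{\mu^2}{M^2},\quad E=\frac1\epsilon+L,\quad h=\ln x,\quad l=\ln(1-x),
$$

$$
f=1+\frac{(1-x)\,l}{x},\qquad \eta=\frac h{1-x},\qquad \delta=(1-x)(l-h)-1 .
$$

Let $\int$ stand for $\int d^dk/(i\pi^{d/2})$ with the $\overline{\rm MS}$ scale factor. Partial fractions, $\Delta/(D_1D_2)=1/D_2-1/D_1$, reduce the diagrams to the following one-parameter Feynman integrals, written for $M=1$:

$$
\begin{aligned}
&\int\frac1{D_2}=E+1,\qquad \int\frac1{D_1}=x(E-h+1),\qquad \int\frac1{D_1^2}=E-h,\\
&\int\frac1{D_0D_1}=E-h+2,\qquad \int\frac1{D_0D_1^2}=\frac{E-h}{2x},\qquad \int\frac1{D_0D_2}=E+1+f,\\
&\int\frac{\Delta}{D_0^2D_2}=E-\Big(1+\frac1x\Big)l,\qquad
\int\frac{2\Delta^2n}{D_0^3D_2}=E+1+\frac1x+\Big(\frac1{x^2}-\frac2x-1\Big)l .
\end{aligned} \tag{8}
$$

**Gluon exchange.** Color conservation fixes the color factors. A gluon joining the two stops or the two quarks gives $t$. A gluon joining a stop to the quark at the opposite vertex gives $t+C_A/2$, and one joining any leg to the gluino gives $C_A/2$.

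The diagram joining a stop and a quark at the same vertex is scaleless, because ${\not k}(2{\not p}+{\not k})$ reduces to $D_1$. The gluon correction to the on-shell scalar residue also vanishes in dimensional regularization. The remaining diagrams, including mirror images, are listed in Table 1.

| | gluon joins | common factor | multiplier for $O_S$ | multiplier for $O_V$ |
|---|---|---|---|---|
| 1 | stop, stop | $t\,\Delta W/(D_0D_1^2D_2)$ | $1$ | $1+n$ |
| 2 | quark, quark | $t\,\Delta/(D_0^2D_2)$ | $d$ | $(d-2)(1-nD_1/D_0)$ |
| 3 | stop, opposite quark | $-(2t+C_A)\Delta/(D_0^2D_2)$ | $1$ | $1+(2+n)D_0/D_1$ |
| 4 | stop, gluino | $C_A/(D_0D_1D_2)$ | $W$ | $(2p+k)\cdot(p+k)+M^2(2+n)$ |
| 5 | quark, gluino | $C_A/(D_0^2D_2)$ | $2pk+d\,k^2$ | $d(pk+k^2)-(d-2)M^2n$ |
| 6 | gluino, gluino | $-C_A/(\Delta D_0D_2)$ | $d(M^2+m^2)-2(d-2)m^2(1+n)$ | $2dM^2-(d-2)(M^2+m^2)(1+n)$ |

*Table 1: Integrands of the gluon diagrams.*

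To row 6 we add the pole mass counterterm. It is $C_A(3E+4)/\Delta$ multiplied by $M^2+m^2$ for $O_S$ and by $2M^2$ for $O_V$. Integration gives Table 2.

| | color | $O_S$ | $O_V$ |
|---|---|---|---|
| 1 | $t$ | $-2E-1+2(1+\frac1x)l+3\eta$ | $-2E-3+\frac1x+(1+\frac1x)^2l+(3-x)\eta$ |
| 2 | $t$ | $4E-2-4(1+\frac1x)l$ | $E-2-\frac1x-(1+\frac1{x^2})l$ |
| 3 | $-2t-C_A$ | $E-(1+\frac1x)l$ | $E-\frac12+\frac1{2x}+\frac12(\frac1{x^2}-5)l+\frac32h$ |
| 4 | $C_A$ | $E+3+2(1+\frac1x)l+3x\eta$ | $E+\frac52+\frac1{2x}+\frac12(\frac1{x^2}+\frac6x+1)l+\frac32(1+x)\eta$ |
| 5 | $C_A$ | $4E+4+(\frac2x-4)l$ | $4E+2+\frac2x+(\frac2{x^2}-4)l$ |
| 6 | $C_A$ | $-E-2(1+\frac1x)l$ | $-E-1+\frac1x+(\frac1{x^2}-\frac6x+1)l$ |

*Table 2: Values of the gluon diagrams.*

The sums are

$$
\begin{aligned}
G_S&=3t(\eta-1)+C_A\,(3E+4+3f+3x\eta),\\
G_V&=t\left[-3E-5+6l+2x\eta-\frac{1-x}{x}f\right]+C_A\left(3E+4+\frac{3f}x+3x\eta\right).
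\end{aligned} \tag{9}
$$

**Top quark and stop loops.** The couplings in Eq. (1) produce four further corrections.

(i) The top–gluino loop gives the stop self-energy $2C_Fa\int 2k\cdot(k+p)/\{k^2[(k+p)^2-M^2]\}$. Its derivative at $p^2=m^2$ corrects the two external legs by

$$
r_Z=-2C_F\left[E+\left(1+\tfrac1x\right)f\right]. \tag{10}
$$

(ii) The top–stop loop multiplies ${\not p}$ in the inverse gluino propagator by $1+a\sigma(p^2)$, where $\sigma p^\mu=-\int k^\mu/\{k^2[(k+p)^2-m^2]\}$. One finds

$$
\sigma(m^2)=\tfrac12(E-h+1),\qquad \sigma(m^2)-{\rm Re}\,\sigma(M^2)=\tfrac12(1-x)\delta .
$$

Expanding the propagator at fixed pole mass gives

$$
r_\Sigma^S=-\sigma(m^2)+\tfrac12(1+x)\delta,\qquad r_\Sigma^V=-\sigma(m^2)+\delta. \tag{11}
$$

(iii) The top–stop–gluino triangle has color factor $C_F-C_A/2=-1/6$. It changes the vertex by

$$
-\frac a3\,\Gamma\int\frac{(M-{\not p}-{\not k}){\not k}}{D_0D_1D_2}P_R=-\frac a3\left[y_R\frac{v}{2x}\frac{{\not p}}M-y_LU\right]P_R,
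$$

where $v=f-x\eta$ and $U=E+1+\frac12(f+x\eta)$. Multiplying by $({\not p}+M)\Gamma$ and adding the mirror diagram, we find the corrections to the $\theta_R^2$, $\theta_L^2$ and $\theta_L\theta_R$ terms:

$$
r_R=-\frac v3,\qquad r_L=\frac{2U}3,\qquad r_V=\frac13\left(U-\frac v{2x}\right). \tag{12}
$$

(iv) The quartic coupling acts only in the sextet channel, where it gives

$$
r_4=\frac\Delta3\int\frac1{D_1^2D_2}=\frac{1+\eta}3. \tag{13}
$$

The last possibility is $u$–$t$ mixing on an external leg. It does not contribute in the quark mass basis. Its ${\not p}$ part vanishes at zero momentum, and its scalar part mixes $u_L$ with $t_L$, which does not couple to $\phi$.

**The renormalization scheme.** Results for $B$ mixing use the rule [6]

$$
\gamma^\mu\gamma^\nu\gamma^\rho P_L\otimes\gamma_\mu\gamma_\nu\gamma_\rho P_L\to(16-4\epsilon)\,\gamma^\mu P_L\otimes\gamma_\mu P_L .
$$

At one loop in the static theory this rule enters only the gluon exchange between the light quarks. The divergent integral there multiplies $-t(16-4\epsilon)/d=-t(4+\epsilon)$ to the required order, whereas our row 2 has $-t(4-2\epsilon)$. Our $O_S$ therefore exceeds the conventional one by the factor $1+3ta=1+a$. From now on $\Phi_S$ refers to the conventional scheme, and we add 1 to the corrections multiplying it.

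Adding Eqs. (9)–(13) and subtracting the poles, we arrive at our main result:

$$
\boxed{\;\Delta m=\frac{g^2}{9m\Delta}\Big|M\Phi_S\left[\theta_R^2(1+aR_R)+\theta_L^2(1+aR_L)\right]-2m\Phi_V\,\theta_L\theta_R(1+aR_V)\Big|\;} \tag{14}
$$

where

$$
\begin{aligned}
R_R&=K+\frac13+\frac{26}3f+\frac{4+x}3\eta+\frac{1+x}2\delta,\\
R_L&=R_R+\frac23(L+1+f),\\
R_V&=K+\frac73L+\frac{11}3-4l+\delta+\frac{19-x}{2x}f+\frac{1-7x}6\eta,\\
K&=\frac{35}6L+\frac{23}2+\frac h2+9x\eta-\frac83\Big(1+\frac1x\Big)f .
\end{aligned} \tag{15}
$$

Let us check this result in three ways.

First, it must not depend on $\mu$. The general one-loop Yukawa beta function gives

$$
\frac{d\ln y_R}{d\ln\mu}=a\left[-3(C_F+C_A)+2C_F+\tfrac12\right]=-\frac{59}6a .
$$

For $y_L$ the divergent triangle adds $-2a/3$. Combined with the logarithms in Eq. (15), the three coefficients in Eq. (14) have logarithmic derivatives $-8a$, $-8a$ and $-4a$. These cancel the known running of the static operators $Q_1$ and $Q_4-Q_5$, which is $+8a$ and $+4a$ [7].

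Second, the residue of the gluino pole cannot depend on the channel. Accordingly, the $C_A$ terms of $G_S$ and $G_V$ agree at $x=1$, where both equal $C_A(3E+4)$.

Third, for $x\to0$ the sextet interaction is a colored analog of the dimension five neutrino mass operator. For a quartic potential $\lambda(\phi^\dagger\phi)^2$, the $\ln x$ terms of Eqs. (9) and (13) imply that its coefficient runs at the rate $[6(t-C_F)g^2+4\lambda]/16\pi^2$. For $SU(2)$, where $t=1/4$ and $C_F=3/4$, the bracket is the known $-3g^2+4\lambda$ [8].

## 5 Splitting of the Lightest Mesoninos

A lattice calculation with static $b$ quarks gives $f_B\sqrt{\hat B_B}=240(22)$ MeV [9]. For $B$ mesons this number has an additional $1/m_b$ error. For the stop it does not, since the static limit is what Eq. (7) requires.

To extract $\Phi_S$ we remove two perturbative factors. The first is $\hat B_B/B(m_b)=\alpha_s^{-6/23}(1+1.63a)$ [6]. The second is the one-loop matching of QCD to the static theory [10], which is $1-12a+3a$. Here the small term $3a$ comes from a second static operator, evaluated by vacuum insertion. With $\alpha_s(m_b)=0.2245$,

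$$
\Phi_S(m_b)=\frac{(0.240)^2\times5.28}{1.52\times0.839}\;{\rm GeV}^3=0.24\pm0.04\;{\rm GeV}^3. \tag{16}
$$

Between flavor thresholds the NLL evolution is

$$
\frac{\Phi_S(\mu)}{\Phi_S(\mu_0)}=\left(\frac{a_0}a\right)^{4/\beta_0}\left[1+J(a_0-a)\right],\qquad J=-\frac{4\beta_1}{\beta_0^2}-\frac{\gamma_1}{2\beta_0}, \tag{17}
$$

with $\beta_0=11-\frac23n_f$ and $\beta_1=102-\frac{38}3n_f$. We use $\gamma_1=\frac2{27}(-807+78n_f-68\pi^2)$ from Ref. [10], so that $J=2.63$ and $3.22$ for five and six flavors. An older value of $\gamma_1$, also quoted there, would change our result by less than 1%.

Stable stops lighter than about 1.5 TeV are excluded [11], so let us take $m=2$ TeV, $M=4$ TeV and $\mu=m$. With $\alpha_s(m_t)=0.1085$ and $\alpha_s(m)=0.0827$,

$$
\Phi_S(m)=0.42\pm0.08\;{\rm GeV}^3,\qquad R_R=-4.47,\quad R_L=-4.64,\quad R_V=3.51 .
$$

Our numerical knowledge of $\Phi_V$ is weaker. Sum rules give $\tilde B_1\approx0.9$ and $\tilde B_4\approx\tilde B_5\approx1.0$ at 1.5 GeV [7]. The ratio $\Phi_V/\Phi_S$ runs as $\alpha_s^{2/\beta_0}$ and is about 0.76 at $\mu=m$. Thus

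$$
\Delta m=(7.8\pm1.4)\;{\rm eV}\times\left|\theta_R^2+\theta_L^2-0.8\,\theta_L\theta_R\right|. \tag{18}
$$

The error shown is that of the lattice input. The prefactor has NLL accuracy, while the coefficient 0.8 has only leading logarithmic accuracy. Table 3 compares Eq. (18) with the earlier formulas, each evaluated at these masses with its own hadronic input.

| | $\Delta m/\lvert\theta_R\rvert^2$ for $\theta_L=0$ | $\theta_L\theta_R$ term |
|---|---|---|
| Ref. [1] | $2\times10^5$ eV | absent |
| Ref. [2] | 2.5 eV | absent |
| Ref. [3] | 40 eV | absent |
| Eq. (18) | $7.8\pm1.4$ eV | present |

*Table 3: The splitting for $m=2$ TeV and $M=4$ TeV.*

The first entry is large because the matrix element taken to be of order $1\;{\rm GeV}^2$ in Ref. [1] is in fact $\Phi_S/6m$. At the benchmark of that paper ($m=100$ GeV, $M=300$ GeV, $\theta_R\approx0.009$), our leading order formula gives $\Delta m/m\approx2\times10^{-12}$ instead of $10^{-9}$.

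The new operator matters whenever $\theta_L$ and $\theta_R$ are comparable. For $\theta_L=\pm\theta_R$ it changes Eq. (18) by $\mp40\%$. For $\theta_L=\pm i\theta_R$ the formula of Ref. [3] predicts no oscillation, while Eq. (18) gives $\Delta m\approx6\,|\theta_R|^2$ eV.

A neutralino of mass $M_n$ with couplings $y'_{R,L}$ adds a model dependent amplitude. Replacing $T^a\otimes T^a$ by 1 in the derivation of Eq. (3), we find that at tree level it adds

$$
\frac{M_n(y_R'^2+y_L'^2)\,\Phi_S+m\,y'_Ly'_R\,\Phi_V}{6m(M_n^2-m^2)} \tag{19}
$$

to the complex amplitude whose modulus is $\Delta m$. No new hadronic input is needed. Equations (3), (7) and (9) also apply to the sbottom mesoninos of Ref. [3].

## 6 Prospects for Detection

Magnetic fields and forward scattering split $T^0$ from $\bar T^0$ [2], and absorption converts $T^0$ into a sbaryon [1]. The hadronic rates involved are poorly known. All these effects conserve stop number, however, so $\Delta m$ alone bounds the outcome.

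We treat the trajectory as classical and assume that mixing acts with its vacuum strength between collisions. Let $P$ be the probability that an initial antistop has become a stop. Only the mixing term, of norm $\Delta m/2$, connects the two sectors. The standard Cauchy–Schwarz argument gives $|dP/d\tau|\le\Delta m\sqrt{P(1-P)}$, where $\tau$ is proper time. Hence $P\le\sin^2(\Delta m\,\tau/2)$ for $\Delta m\,\tau\le\pi$.

For gluino exchange with $\theta_L=0$ and the masses above, a path of length $\ell$ at constant velocity $\beta$ gives

$$
P\;\lesssim\;\frac{0.04}{(\beta\gamma)^2}\left(\frac{|\theta_R|}{10^{-4}}\right)^4\left(\frac{\ell}{1\;{\rm m}}\right)^2, \tag{20}
$$

whatever the fields and cross sections.

Conversion of all mesoninos into $S^+$ within about a meter of iron, as described in Ref. [1], therefore requires $|\theta_R|\gtrsim2\times10^{-4}$ for $\beta\gamma\sim1$. This threshold is two orders of magnitude above what the matrix element of Ref. [1] would suggest. Mixing of CKM size exceeds it comfortably. Well below it, an antistop that crosses the detector remains an antistop, and pair production gives essentially no $S^+S^+$ events. If such events are observed, Eqs. (14) and (20) turn their rate into a lower bound on stop–up flavor mixing.
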